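\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title{On consistent systems of Tzitzeica type of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xenitidis found consistent systems $A_2$ and $A_3$ which generalise Adler's discrete Tzitzeica equation $A_1$. We construct $A_N$ for every $N$. Each equation is given in closed form, both as a sum over tilings of a rectangle and as a Pfaffian, and consistency follows from one bilinear identity. For every $N$ we derive a linear system with a spectral parameter whose compatibility is equivalent to $A_N$, and infinitely many commuting symmetries in each lattice direction. Multisoliton solutions are obtained from a reduction of the discrete BKP equation.
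\end{abstract}

\section{Introduction}

Several difference equations imposed on one function on $\mathbb Z^2$ usually have few common solutions. Xenitidis \cite{X} studied the exceptional case in which $N$ equations, placed on the $N$ rectangles inscribed in a lattice triangle, are consistent. He constructed such a system $\Sigma_N$ for every $N$ from sums over lattice paths, with the quad equation of \cite{MX} as $\Sigma_1$. He also proposed a deformed hierarchy $A_N$, beginning with Adler's Tzitzeica equation \cite{A}
\begin{equation}\label{tz}
u_{0,0}(u_{1,0}+u_{0,1})u_{1,1}+c=u_{0,0}+u_{1,1}+c^{-1}u_{0,0}u_{1,0}u_{0,1}u_{1,1}.
\end{equation}

The two outer equations of $A_N$, whose existence had been suggested by Adler and Postnikov \cite{AP2}, are given in \cite{X} for all $N$. The difficulty lies in the $N-2$ inner equations. The single inner equation of $A_3$ was found there by solving determining equations, and the computation could not be carried further. To our knowledge no system $A_N$ with $N\geq4$ has been constructed since. It was also asked in \cite{X} whether this type of consistency is connected with Lax pairs and with reductions of equations of KP type.

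In this paper we construct the whole hierarchy and prove that it is consistent and integrable. Lattice paths are replaced by tilings with arcs, in which no curve closes up or returns to the side where it started. We then show that $A_N$ is equivalent to a factorisation property of triangular matrices. This property gives the Lax representation, the symmetries and the soliton solutions.

We rely on several known ideas. The discrete Moutard equation \cite{NS} is part of Adler's linear problem for (\ref{tz}). The spectral problem along one row, its Miura and Darboux transformations, and the operator splitting which generates the discrete Sawada--Kotera flows are due to Adler and Postnikov \cite{AP1,AP2}. Pfaffian formulae for boundary connections of planar forests were obtained in the tripartite case by Kenyon and Wilson \cite{KW}, and we control signs with the methods of Temperley and Kasteleyn \cite{K,KPW}. Other reductions of the discrete BKP equation are studied in \cite{TH,KNW}.

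Section \ref{s:def} defines the systems and states the main theorem. Section \ref{s:con} contains the Pfaffian formula and the proof of consistency. Integrability is treated in Section \ref{s:int}, and the last section lists some remaining questions.

\section{From lattice paths to tilings}\label{s:def}

We write $u_{i,j}=u(i,j)$ and denote the shifts of the first and second index by $\cS$ and $\cT$. Equations are written at the origin and imposed together with all their shifts. Throughout,
\[
N\geq1,\qquad m=N+1,\qquad c\in\mathbb C\setminus\{0\},\qquad t=1/c .
\]

We use the framework of \cite{X}. A \emph{consistent system of order $N$} consists of equations $E_1=\dots=E_N=0$ with three properties.
\begin{enumerate}
\item[R1.] The stencil of $E_i$ is the rectangle with opposite corners $(0,0)$ and $(i,N+1-i)$.
\item[R2.] Each equation has a unique solution for any one of its four corner values.
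\item[R3.] If $u_{i,N+1-i}=F_i$ is the solved form of $E_i=0$, then $\cT^{i-j}F_i=\cS^{i-j}F_j$ holds by virtue of the system for all $i>j$.
\end{enumerate}
The \emph{standard dynamical variables} are the values of $u$ on the set $D$ formed by the two axes and the triangle $i,j\geq0$, $i+j\leq N$. A function $X$ of finitely many values of $u$ is a \emph{symmetry} if $u+\eps X$ solves the system modulo $\eps^2$ when $u$ is the generic solution. The system is \emph{integrable} if it has infinitely many independent symmetries depending only on the $u_{i,0}$, and infinitely many depending only on the $u_{0,j}$.

For a lattice path from $(0,0)$ to $(i,j)$ with steps to the right and upwards, take the product of the values of $u$ on it. Let $Q_{(i,j)}$ be the sum of these products. System $\Sigma_N$ is
\begin{equation}\label{sigma}
Q_{(i,N+1-i)}+(-1)^{N-i}\alpha=0,\qquad i=1,\dots,N .
\end{equation}

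To deform it, attach $u_{i,j}$ to the \emph{cell} $[i,i+1]\times[j,j+1]$. A \emph{tiling} of the rectangle $[0,p]\times[0,q]$ is a subset $\sigma$ of its $pq$ cells, drawn with two disjoint arcs in each cell.
\begin{itemize}
\item In a cell of $\sigma$, the arcs join the midpoint of the left edge to that of the bottom edge, and the top edge to the right edge.
\item In any other cell, they join the left edge to the top edge, and the bottom edge to the right edge.
\end{itemize}
The arcs form $p+q$ \emph{strands} with ends on the boundary, and possibly closed loops. The resulting pairing of the boundary edges is the \emph{link pattern} of $\sigma$. We call $\sigma$ \emph{admissible} if it has no loops and no strand has both ends on the same side of the rectangle. Let $k(\sigma)$ be the number of strands from the left side to the bottom side.

The link pattern of an admissible tiling is determined by $k=k(\sigma)$. Indeed, left--right and bottom--top strands cannot both occur, and counting ends shows that their numbers differ by $q-p$. With $n=\min(p,q)$, these numbers are therefore $q-n$ and $p-n$. It follows that $0\leq k\leq n$, and that there are $k$ top--right, $n-k$ left--top and $n-k$ bottom--right strands. These counts determine a non-crossing pairing. The full tiling is admissible and has $k=n$.

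\begin{definition}
Let $\iota=\sqrt{-1}$, and let $u^\sigma$ be the product of the variables in the cells of $\sigma$. Put
\begin{equation}\label{P}
P_{p,q}=\sum_{\sigma\ \mathrm{admissible}}\iota^{\,k(\sigma)(p-q-1)-|\sigma|}\;t^{k(\sigma)}\,u^\sigma,\qquad P_{p,0}=P_{0,q}=1 .
\end{equation}
System $A_N$ is
\begin{equation}\label{AN}
E_i:=P_{i+1,\,N+2-i}=0,\qquad i=1,\dots,N .
\end{equation}
Equivalently, $P_{p,q}=0$ for all $p,q\geq2$ with $p+q=m+2$.
\end{definition}

We shall see that the exponent of $\iota$ is always even, so the coefficients in (\ref{P}) are $\pm1$.

\begin{example}
In a single row only the empty and the full tiling are admissible, so
\[
P_{p,1}=1-t\,u_{0,0}\cdots u_{p-1,0}.
\]
The $2\times2$ square has six admissible tilings, and
\[
P_{2,2}=1+t\big(u_{0,0}(u_{1,0}+u_{0,1})u_{1,1}-u_{0,0}-u_{1,1}\big)-t^2u_{0,0}u_{1,0}u_{0,1}u_{1,1}.
\]
Thus $A_1$ is equation (\ref{tz}). \hfill$\Box$
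\end{example}

\begin{theorem}\label{main}
For every $N\geq1$ and $c\neq0$, system $A_N$ satisfies R1--R3 and is integrable. It degenerates to $\Sigma_N$ under $u\mapsto u/\eps$, $c=\alpha\eps^{-N-2}$, $\eps\to0$. For $N\leq3$ it is the system $A_N$ of \cite{X}.
\end{theorem}

The theorem follows from Corollary \ref{c:prop}, Example \ref{e:low}, and Propositions \ref{p:con} and \ref{p:sym}. The Lax representation and the soliton solutions, for $c^2\neq1$, are given in Propositions \ref{p:lax} and \ref{p:sol}.

\section{Pfaffians and consistency}\label{s:con}

Our main tool is the discrete Moutard equation for a function $\psi$ on the vertices of the cells,
\begin{equation}\label{mou}
\psi_{1,1}-\psi_{0,0}=u_{0,0}(\psi_{0,1}-\psi_{1,0}).
\end{equation}
Let $Z$ be the $q\times q$ matrix with ones just below the diagonal and zeros elsewhere. For a diagonal matrix $U$ put
\[
B(U)=(1+UZ)^{-1}(U+Z),\qquad B_i=B\big(\operatorname{diag}(u_{i,0},\dots,u_{i,q-1})\big).
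\]
If a solution of (\ref{mou}) vanishes on the row $j=0$, then $B_i$ maps the column $(\psi_{i,1},\dots,\psi_{i,q})$ to the next column. The matrix $B(U)$ is lower triangular with diagonal $U$, and $B(U)^{-1}=B(U^{-1})$. We write $M_{[a,b]}$ for the block of $M$ in rows and columns $a,\dots,b$. Passing to such a block respects products of lower triangular matrices and commutes with $U\mapsto B(U)$.

\subsection{The Pfaffian formula}

For sequences $f=(f_1,\dots,f_q)$ and $g=(g_1,\dots,g_q)$ of linear elements of an exterior algebra, define
\begin{gather*}
\omega(f)=\sum_{l=1}^{q-1}f_lf_{l+1},\qquad \Theta(f,g)=\omega(f)+f_qg_q-\omega(g)=-\Theta(g,f),\\
G(f,g)=e^{\Theta(f,g)}(1+f_q-g_q)=e^{\omega(f)-\omega(g)}(1-g_q)(1+f_q).
\end{gather*}
We set $f_0=g_0=0$, and a bar removes the last term of a sequence. Then
\begin{equation}\label{top}
G(f,g)=e^{\omega(\bar f)-\omega(\bar g)}\big(1-(1+g_{q-1})g_q\big)\big(1+(1+f_{q-1})f_q\big).
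\end{equation}
If $g=B(U)f$, then $g_l-f_{l-1}$ is a multiple of $f_l-g_{l-1}$, so their product is zero. Summing these products over $l$ gives
\begin{equation}\label{area}
\Theta\big(f,B(U)f\big)=0 .
\end{equation}

Let $y=(y_1,\dots,y_q)$ be independent generators and $M$ a lower triangular matrix. Define $\Phi(M)$ as the coefficient of $y_1\cdots y_q$ in $G(y,My)$, with $\Phi=1$ for $q=0$. This is the Pfaffian of $\Theta(y,My)$ for even $q$, and the Pfaffian bordered by $y_q-(My)_q$ for odd $q$.

\begin{lemma}\label{l:corner}
Let $q\geq2$, let $\xi$ be a further generator and $e_q$ the last unit vector, and put $G=G(y,My+\xi e_q)$. The coefficients of $\xi y_1\cdots y_q$ in $\xi G$, $\xi y_1G$, $G$ and $y_1G$ are, respectively,
\[
\Phi(M),\qquad \Phi(M_{[2,q]}),\qquad -\Phi(M_{[1,q-1]}),\qquad \Phi(M_{[2,q-1]}).
\]
In particular, if $J$ is the matrix unit in position $(q,1)$, then
\begin{equation}\label{corner}
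\Phi(M+aJ)=\Phi(M)-a\,\Phi(M_{[2,q-1]}).
\end{equation}
\end{lemma}

\begin{proof}
Multiplication by a generator allows us to set that generator to zero in $G$. This gives the first two values. By (\ref{top}), the part of $G$ which contains both $\xi$ and $y_q$ is $-\xi\,G(\bar y,M_{[1,q-1]}\bar y)\,y_q$, and this gives the other two. Finally, $\Phi(M+aJ)$ is the top coefficient of $(\xi-ay_1)G$.
\end{proof}

Put $\Phi_{p,q}=\Phi(tB_{p-1}\cdots B_0)$, with matrices of size $q$. Let
\[
\rho_d=\prod_{l=1}^{d}\big(1+(-1)^lt\big)\quad(d>0),\qquad\rho_d=1\quad(d\leq0).
\]
Since $G(y,ty)=e^{(1-t^2)\omega(y)}(1+(1-t)y_q)$, we have $\Phi_{0,q}=\rho_q$.

\begin{lemma}\label{l:rec}
For $p,q\geq1$,
\begin{align}
\Phi_{p,q}\big|_{u_{p-1,q-1}=0}&=\Phi_{p-1,q-1},\label{rec1}\\
\frac{\partial\Phi_{p,q}}{\partial u_{0,q-1}}&=(-1)^q\,t\prod_{j=0}^{q-2}u_{0,j}\prod_{i=1}^{p-1}u_{i,q-1}\cdot\cS\Phi_{p-1,q-1}.\label{rec2}
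\end{align}
\end{lemma}

\begin{proof}
Let $z=tB_{p-1}\cdots B_0y$, and write $z_q=\kappa y_q+\zeta$ with $\zeta$ free of $y_q$. By (\ref{top}), $\Phi_{p,q}$ is the coefficient of $y_1\cdots y_{q-1}$ in
\begin{equation}\label{exp}
e^{\omega(\bar y)-\omega(\bar z)}\Big\{\big(1-(1+z_{q-1})\zeta\big)(1+y_{q-1})-\kappa(1+z_{q-1})\Big\}.
\end{equation}

Put $x'=tB_{p-2}\cdots B_0y$. If $u_{p-1,q-1}=0$, then $\kappa=0$ and $\zeta=x'_{q-1}$. By (\ref{area}), $e^{-\omega(\bar z)}=e^{-\omega(\bar x')}(1+z_{q-1}\zeta)$. Hence (\ref{exp}) equals $G(\bar y,\bar x')$, which proves (\ref{rec1}).

Now put $x=B_0y$ and $\kappa_0=t\,u_{1,q-1}\cdots u_{p-1,q-1}$. The variable $u_{0,q-1}$ enters only through the term $\kappa_0u_{0,q-1}(y_q-x_{q-1})$ of $z_q$. By (\ref{area}), $e^{\omega(\bar y)}=e^{\omega(\bar x)}(1+x_{q-1}y_{q-1})$. The derivative of (\ref{exp}) is therefore
\[
-\kappa_0\,e^{\omega(\bar x)-\omega(\bar z)}(1+z_{q-1})(1-x_{q-1})=-\kappa_0\,G(-\bar x,-\bar z).
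\]
Since $x_1\cdots x_{q-1}=u_{0,0}\cdots u_{0,q-2}\,y_1\cdots y_{q-1}$, this proves (\ref{rec2}).
\end{proof}

\begin{proposition}\label{p:pf}
For all $p,q\geq0$,
\begin{equation}\label{pf}
\Phi(tB_{p-1}\cdots B_0)=\rho_{q-p}\,P_{p,q}.
\end{equation}
\end{proposition}

\begin{proof}
The case $pq=0$ is already known. Otherwise take an exterior generator $\psi_{i,j}$ for each vertex of the rectangle. Put
\begin{gather*}
\ell_{i,j}=(\psi_{i+1,j+1}-\psi_{i,j})+u_{i,j}(\psi_{i+1,j}-\psi_{i,j+1}),\\
\Gamma=\psi_{0,0}\cdots\psi_{p,0}\;G\big((\psi_{0,j})_{j=1}^q,(t\psi_{p,j})_{j=1}^q\big).
\end{gather*}
The $\ell_{i,j}$, together with the generators on the bottom and left sides, are related to the $\psi_{i,j}$ by a unitriangular matrix. Hence $\Phi_{p,q}$ is the top coefficient of $\Gamma\prod\ell_{i,j}$, for a suitable fixed orientation. The coefficient of $u^\sigma$ is thus the top coefficient of $\Gamma d_\sigma$, where $d_\sigma$ is the product of the differences along the cell diagonals which do not meet the arcs of $\sigma$. Note that $\Gamma$ involves only boundary generators.

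\emph{Step 1: loops.} If $\sigma$ has a loop, the indicator function of the vertices inside it is annihilated by all factors of $d_\sigma$ and by all boundary generators. The top coefficient is then zero.

\emph{Step 2: signs.} If there is no loop, the strands cut the rectangle into $p+q+1$ regions. Each region contains a boundary vertex, and its vertices are connected by the chosen diagonals. There are $(p+1)(q+1)$ vertices and $pq$ diagonals, so each region carries a tree. Choose a boundary root in each region, in a way that depends only on the link pattern. The top coefficient is a product of two factors:
\begin{itemize}
\item the determinant $\Delta_\sigma$ of the factors of $d_\sigma$ with respect to the non-root generators;
\item the coefficient of the product of the roots in $\Gamma$, after each generator has been replaced by the root of its region.
\end{itemize}
The second factor depends only on the link pattern. The determinant $\Delta_\sigma$ has one non-zero term, in which each cell is matched with the end of its diagonal farther from the root.

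Consider the planar graph which joins each cell to its NE, SE, SW and NW corners, with weights $1,\iota,-1,-\iota$. Its bounded faces are quadrilaterals, and the alternating product of the weights around each is $-1$. Kasteleyn's lemma \cite{K} says that a cycle of length $2l$ enclosing $e$ vertices then has alternating product $(-1)^{l+e+1}$. Two perfect matchings of the cells with the non-root vertices differ by cycles. Such a cycle encloses no root, so the vertices inside it are matched among themselves and $e$ is even. Hence all matchings contribute equally to the weighted determinant. The matching of $\sigma$ contributes $\iota^{|\sigma|}\Delta_\sigma$, which therefore depends only on the link pattern.

\emph{Step 3: returning strands.} If some strand returns to its own side, an innermost one cuts off a region with exactly one boundary vertex $V$. This vertex is not a corner, and its two neighbours on that side lie in a common region.
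\begin{itemize}
\item On the bottom side, two factors of $\psi_{0,0}\cdots\psi_{p,0}$ become equal.
\item On the top side, $\psi_V$ does not occur in $\Gamma$.
\item On a vertical side, $\psi_V=\psi_{i,j}$ occurs only through $\psi_{i,j-1}\psi_{i,j}+\psi_{i,j}\psi_{i,j+1}$, which becomes zero. For $j=1$ the first of these terms may be inserted, since $\psi_{i,0}$ is a factor of $\Gamma$.
\end{itemize}
In every case the second factor in Step 2 vanishes.

\emph{Step 4: normalisation.} We now know that
\[
\Phi_{p,q}=\sum_{\sigma\ \mathrm{admissible}}C^{p,q}_{k(\sigma)}\,\iota^{-|\sigma|}u^\sigma
\]
with coefficients independent of $u$. We prove $C_k^{p,q}=\rho_{q-p}\,\iota^{k(p-q-1)}t^k$ by induction on $n=\min(p,q)$.

Take an admissible tiling of the $(p-1)\times(q-1)$ rectangle, and add a top row and a right column of cells not in $\sigma$. This moves the ends on the top and right sides by one step, and adds one left--top and one bottom--right strand. So admissibility and $k$ are preserved. By induction every $k<n$ arises in this way, and (\ref{rec1}) gives $C_k^{p,q}=C_k^{p-1,q-1}$. For $k=n$, compare the full monomials in (\ref{rec2}):
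\[
C_n^{p,q}=(-1)^q\,\iota^{p+q-1}\,t\,C_{n-1}^{p-1,q-1}=\iota^{p-q-1}\,t\,C_{n-1}^{p-1,q-1}.\qedhere
\]
\end{proof}

Since $\Phi_{p,q}$ has integer coefficients, the exponents in (\ref{P}) are even. Also, (\ref{rec1}) and (\ref{rec2}) hold with $P$ in place of $\Phi$.

\begin{corollary}\label{c:prop}
Let $p,q\geq1$ and $t\neq0$.
\begin{enumerate}
\item[(a)] $P_{p,q}$ has degree one in each of its $pq$ variables and is irreducible. In particular, $A_N$ satisfies R1 and R2.
\item[(b)] $A_N$ is invariant under the half-turn $u_{i,j}\mapsto u_{-i,-j}$ and under the transposition $(u_{i,j},t)\mapsto(-u_{j,i},-t)$.
\item[(c)] $A_N$ degenerates to $\Sigma_N$ as stated in Theorem \ref{main}.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) The full monomial occurs, so every variable has degree one. In any factorisation into two factors, one factor $R$ is free of $u_{0,q-1}$. Its constant term is non-zero, so by (\ref{rec2}) it divides $\cS P_{p-1,q-1}$. It is then free of $u_{p-1,q-1}$, so by (\ref{rec1}) it also divides $P_{p-1,q-1}$. By induction these two polynomials are both $1$, or are irreducible with different sets of variables. Hence $R$ is constant.

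(b) Both maps preserve the two types of tile, admissibility and $k$. The transposition gives a tiling of the $p\times q$ rectangle the coefficient $\iota^{k(q-p-1)-|\sigma|}(-1)^{k+|\sigma|}$. This is the inverse of its coefficient $\pm1$ in (\ref{P}).

(c) For $a\geq b$, the $(a,b)$ entry of $B_{p-1}\cdots B_0$ has degree $p+a-b$. The leading part of the $(q,1)$ entry is $(-1)^{q-1}Q_{(p-1,q-1)}$. For $p+q=N+3$ the matrix $tB_{p-1}\cdots B_0$ therefore tends to $(-1)^{q-1}\alpha^{-1}Q_{(p-1,q-1)}J$. By (\ref{corner}), (\ref{pf}) and $\Phi(0)=1$, the polynomial $P_{p,q}$ tends to $1+(-1)^q\alpha^{-1}Q_{(p-1,q-1)}$. This gives (\ref{sigma}).
\end{proof}

\begin{example}\label{e:low}
Let $M=B_{p-1}\cdots B_0$ and $p\geq q$. For $q=2$ we get $P_{p,2}=1-tM_{21}-t^2\det M$, where
\[
M_{21}=\sum_{i=0}^{p-1}u_{0,0}\cdots u_{i-1,0}\,(1-u_{i,0}u_{i,1})\,u_{i+1,1}\cdots u_{p-1,1}.
\]
So $P_{N+1,2}=0$ and its transpose are the outer equations of \cite{X}.\footnote{In the expanded form of $A_3$ in the arXiv version of \cite{X}, the monomial $u_{0,0}u_{1,1}u_{3,1}$ should read $u_{0,0}u_{1,0}u_{3,1}$, as in the general formula of that paper. The same applies to the transposed equation.} For $q=3$,
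\begin{gather}
B(\operatorname{diag}(a,b,d))=\begin{pmatrix}a&0&0\\1-ab&b&0\\d(ab-1)&1-bd&d\end{pmatrix},\nonumber\\
P_{p,3}=1-t(M_{31}+M_{33})-t^2(M_{11}M_{22}+M_{21}M_{32}-M_{22}M_{31})+t^3\det M.\label{q3}
\end{gather}
For $p=3$, Lemma \ref{l:rec} and the half-turn give all terms except those which contain $u_{0,0}u_{2,2}$ and neither $u_{2,0}$ nor $u_{0,2}$. By (\ref{q3}), these terms are $-t\,u_{0,0}u_{2,2}$ times
\begin{multline*}
(u_{1,0}+u_{0,1})u_{1,1}(u_{2,1}+u_{1,2})-u_{1,0}-u_{0,1}-u_{2,1}-u_{1,2}
+t(u_{1,0}+u_{2,1})(u_{0,1}+u_{1,2})\\
-t\,u_{1,1}\big((u_{1,0}+u_{0,1})u_{2,1}u_{1,2}+u_{1,0}u_{0,1}(u_{2,1}+u_{1,2})\big).
\end{multline*}
Comparing terms shows that $-cP_{3,3}=0$ is the inner equation of $A_3$ in \cite{X}. The first new system, $A_4$, consists of $P_{5,2}=0$, $P_{4,3}=0$ and their transposes. \hfill$\Box$
\end{example}

\subsection{A bilinear identity and consistency}

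\begin{proposition}\label{p:bil}
For $p,q\geq2$ the following holds identically in $u$ and $t$:
\begin{multline}\label{bil}
u_{p-1,q-1}\Big(P_{p,q-1}\,\cS\cT(P_{p-2,q-1})-P_{p-1,q}\,\cS\cT(P_{p-1,q-2})\Big)\\
=u_{0,0}\Big(\cT(P_{p,q-1})\,\cS(P_{p-2,q-1})-\cS(P_{p-1,q})\,\cT(P_{p-1,q-2})\Big).
\end{multline}
\end{proposition}

\begin{proof}
Replacing $P$ by $\Phi$ multiplies every term by $\rho_{q-p-1}\rho_{q-p+1}$, so it suffices to prove the identity for $\Phi$. Take generators $\xi,x_1,\dots,x_q$, and let $\av{\cdot}$ be the coefficient of $\xi x_1\cdots x_q$. Put
\[
y=B_0^{-1}x,\qquad x'=tB_{p-2}\cdots B_1x+\xi e_q,\qquad z=B_{p-1}x',\qquad\eta=x_1 .
\]
Write $G_{fg}=G(f,g)$, $\beta=u_{0,0}$, $\gamma=u_{p-1,q-1}$ and $\delta=1/\det B_0$. Then $\eta=\beta y_1$, and $\xi$ enters $z$ as $\gamma\xi e_q$. Lemma \ref{l:corner} gives
\begin{align*}
\av{G_{yz}}&=-\gamma\delta\,\Phi_{p,q-1},&\av{\xi\eta G_{yz}}&=\beta\delta\,\cT\Phi_{p,q-1},\\
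\av{G_{xx'}}&=-\cS\Phi_{p-2,q-1},&\av{\xi\eta G_{xx'}}&=\cS\cT\Phi_{p-2,q-1},\\
\av{\xi G_{yx'}}&=\delta\,\Phi_{p-1,q},&\av{\eta G_{yx'}}&=\beta\delta\,\cT\Phi_{p-1,q-2},\\
\av{\xi G_{xz}}&=\cS\Phi_{p-1,q},&\av{\eta G_{xz}}&=\gamma\,\cS\cT\Phi_{p-1,q-2}.
\end{align*}
The claim is therefore equivalent to
\begin{equation}\label{claim}
\av{G_{yz}}\av{\xi\eta G_{xx'}}-\av{\xi\eta G_{yz}}\av{G_{xx'}}=\av{\xi G_{xz}}\av{\eta G_{yx'}}-\av{\xi G_{yx'}}\av{\eta G_{xz}} .
\end{equation}

We use the two basic Pfaffian identities \cite{H}. For a two-form $\Theta$, linear elements $\xi,\eta,a,b$ and $[\,\cdot\,]=\av{e^\Theta\,\cdot\,}$, they read
\begin{gather}
[1][\xi\eta ab]-[\xi\eta][ab]+[\xi a][\eta b]-[\xi b][\eta a]=0,\label{w1}\\
[\xi][\eta ab]-[\eta][\xi ab]+[a][\xi\eta b]-[b][\xi\eta a]=0.\label{w2}
\end{gather}

Suppose $q$ is odd. Then only the even parts of the $G$'s contribute on the left of (\ref{claim}), and only the odd parts on the right. Put $\Theta=\Theta(y,z)$, $a=y_q-x'_q$ and $b=x_q-z_q$. From $\Theta(y,x)=\Theta(x',z)=0$ we find
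\[
\Theta(x,x')=\Theta+ab,\qquad\Theta(y,x')=\Theta+a(x'_q-z_q),\qquad\Theta(x,z)=\Theta+(y_q-z_q)b .
\]
The relevant parts of $G_{yz}$, $G_{xx'}$, $G_{yx'}$ and $G_{xz}$ are thus $e^\Theta$, $e^\Theta(1+ab)$, $e^\Theta a$ and $e^\Theta b$. So (\ref{claim}) is (\ref{w1}).

For even $q$ the parities are reversed. The same computation with $x$ and $y$ interchanged turns (\ref{claim}) into (\ref{w2}).
\end{proof}

For $p+q=N+4$, identity (\ref{bil}) is a linear relation between $E_i$, $E_{i+1}$, $\cS E_i$ and $\cT E_{i+1}$, where $i=p-2$. We now show that no other compatibility conditions arise.

\begin{proposition}\label{p:con}
Let $K$ be the field of rational functions of the standard dynamical variables. These variables extend to a solution $u:\mathbb Z^2\to K$ of $A_N$, on which $\cS$ and $\cT$ act as commuting automorphisms of $K$. In particular, $A_N$ satisfies R3.
\end{proposition}

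\begin{proof}
Corollary \ref{c:prop}(a) has the following consequence. If all but one of the values on a stencil are algebraically independent, the equation determines the remaining value as a non-constant M\"obius function of each of the others. Every proper subset of the values on the stencil is then algebraically independent.

The set $D+(1,0)$ differs from $D$ in one point of each row $j\neq0$. Define the new value in row $j$ by $E_{N+1-j}=0$ for $1\leq j\leq N$. For $j=N+1,N+2,\dots$, and then for $j=-1,-2,\dots$, define it by the successive vertical shifts of $E_1=0$. By induction, each new value is a non-constant M\"obius function of the value $u_{0,j}$ which it replaces. Its coefficients involve only the rows already treated and the other dynamical variables of row $j$.

The values on $D+(1,0)$ are therefore independent generators of $K$. So $\cS u_x=u_{x+(1,0)}$, for $x\in D$, defines an automorphism. We define $\cT$ in the same way, using the horizontal shifts of $E_N$. It remains to check that $\cS\cT u_x=\cT\cS u_x$ for $x\in D$.

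The sequences $\cS(u_{i,1})$ and $u_{i+1,1}$ agree for $0\leq i<N$ and satisfy the same recurrence, given by the shifts of $E_N$. They coincide, which settles the horizontal axis. The vertical axis is similar. For $x=(i,j)$ with $i,j\geq1$ and $i+j<N$, both sides equal $u_{i+1,j+1}$ by definition.

Finally let $i,j\geq1$ and $i+j=N$. Put $u_{i+1,j+1}:=\cS(u_{i,j+1})$ and apply (\ref{bil}) with $p=i+2$, $q=j+2$. The terms with $P_{p,q-1}$, $P_{p-1,q}$ and $\cS P_{p-1,q}$ vanish. The factor $\cS P_{p-2,q-1}$ is the image of a non-zero polynomial in dynamical variables, so it is non-zero. Hence $u_{i+1,j+1}$ also solves $\cT P_{p,q-1}=0$, whose unique solution is $\cT(u_{i+1,j})$.

Thus $\cS$ and $\cT$ commute, and $u_{i,j}=\cS^i\cT^ju_{0,0}$ satisfies all shifts of (\ref{AN}).
\end{proof}

We call this $u$ the \emph{generic solution}.

\section{Linear problems, symmetries and solitons}\label{s:int}

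In this section $u$ takes values in a field containing $\mathbb C$. We call $u$ \emph{regular} if no shift of
\[
u_{0,0},\quad P_{m+1,1},\quad P_{1,m+1},\quad P_{p,m-p}\ \ (0<p<m),\quad1-u_{0,0}u_{m,0},\quad1-u_{0,0}u_{0,m}
\]
vanishes. These are non-zero polynomials in dynamical variables, so the generic solution is regular. A single subscript denotes a horizontal shift.

\subsection{Matrix form and Lax representation}

Define
\[
w=t\,u_0\cdots u_{m-1},\qquad v=u_m\,\frac{c-u_1\cdots u_{m-1}}{u_0\cdots u_m-c},\qquad\hat v=u_0\,\frac{c-u_1\cdots u_{m-1}}{u_0\cdots u_m-c}.
\]
The last two are the Miura maps of \cite{AP1,AP2}. We supplement (\ref{mou}) with the equations
\begin{align}
r(\lambda)&:=\lambda\psi_{m,1}-\psi_{0,0}-w\,(\psi_{0,1}-\lambda\psi_{m,0})=0,\label{r}\\
r^*(\mu)&:=\mu\psi_{1,m}-\psi_{0,0}-w^*(\psi_{1,0}-\mu\psi_{0,m})=0,\label{rs}
\end{align}
where $w^*=(-1)^Nt\,u_{0,0}\cdots u_{0,m-1}$ is the transpose of $w$. A \emph{block} is a square of $m\times m$ cells.

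\begin{proposition}\label{p:mat}
Let $c^2\neq1$. A regular $u$ solves $A_N$ if and only if the identity of $m\times m$ matrices
\begin{equation}\label{mat}
t\,B_{m-1}\cdots B_0=B\big(\operatorname{diag}(w_{0,0},\dots,w_{0,m-1})\big)
\end{equation}
holds on every block. The implication from (\ref{mat}) to $A_N$ holds for any $u$ with invertible values in a commutative $\mathbb C$-algebra.
\end{proposition}

\begin{proof}
Let $2\leq q\leq m$ and $p=m+2-q$. Work with matrices of size $q$, and let $B_*$ be the corresponding block of the right side of (\ref{mat}). The matrix $C=B_p^{-1}\cdots B_{m-1}^{-1}B_*$ is a product of $q-1$ matrices of the form $B(U)$. Since $\rho_1=1-t$, formula (\ref{pf}) with the parameter set to $1$ gives $\Phi(C)=0$.

If (\ref{mat}) holds, then $tB_{p-1}\cdots B_0=C$. Hence $\rho_{q-p}P_{p,q}=0$, and $\rho_{q-p}\neq0$.

For the converse we use induction on the size $q$. For size one, (\ref{mat}) is the definition of $w$. If it holds everywhere for size $q-1$, then for size $q$ it can fail only in the entry $(q,1)$. So $tB_{p-1}\cdots B_0=C+aJ$ for some $a$. By (\ref{corner}) and (\ref{pf}),
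\[
0=\rho_{q-p}P_{p,q}=-a\,\rho_{q-p-2}\,\cT P_{p,q-2}.
\]
Regularity gives $a=0$.
\end{proof}

By the definition of $B(U)$, identity (\ref{mat}) is equivalent to the following statement.
\begin{quote}
$(*)$ Every solution of (\ref{mou}) on the block which vanishes on its bottom side satisfies $r(t)=0$ in each of its $m$ rows of cells.
\end{quote}
The next lemma is a form of the three-dimensional consistency of the Moutard equation \cite{NS}.

\begin{lemma}\label{l:cube}
On one row of cells, let $\psi$ and $\phi$ solve (\ref{mou}) with potentials $u$ and $\cS^mu$ respectively. Put
\begin{gather*}
r=\phi_{0,1}-\psi_{0,0}-w(\psi_{0,1}-\phi_{0,0}),\\
s=v(\phi_{1,0}-\psi_{0,0})+\phi_{0,0}-\psi_{1,0},\qquad
\hat s=\hat v(\phi_{1,1}-\psi_{0,1})+\phi_{0,1}-\psi_{1,1}.
\end{gather*}
Then
\begin{equation}\label{cube}
\cS r-u_mr=P_{m+1,1}\,s,\qquad r-u_0\,\cS r=P_{m+1,1}\,\hat s .
\end{equation}
For regular $u$, therefore, $r$ vanishes along the row if and only if $s$ and $\hat s$ do.
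\end{lemma}

\begin{proof}
We have $u_0w_1=u_mw$ and $P_{m+1,1}=1-u_mw$, as well as $P_{m+1,1}v=w_1-u_m$ and $P_{m+1,1}\hat v=w-u_0$. Eliminating $\psi_{1,1}$ and $\phi_{1,1}$ by (\ref{mou}) gives
\[
\cS r-u_mr=(w_1-u_m)(\phi_{1,0}-\psi_{0,0})+(1-u_mw)(\phi_{0,0}-\psi_{1,0}).
\]
Eliminating $\psi_{0,0}$ and $\phi_{0,0}$ instead gives
\[
r-u_0\,\cS r=(w-u_0)(\phi_{1,1}-\psi_{0,1})+(1-u_mw)(\phi_{0,1}-\psi_{1,1}).\qedhere
\]
\end{proof}

For $\phi=\lambda\cS^m\psi$ we have $r=r(\lambda)$, and $s=0$ is the spectral problem of \cite{AP1} on the lower row of vertices,
\begin{equation}\label{spec}
\lambda(v\psi_{m+1}+\psi_m)=\psi_1+v\psi_0 .
\end{equation}
Likewise, $\hat s=0$ is this equation on the upper row, with potential $\hat v$.

Two solutions of (\ref{mou}) on a row of cells will be useful. The solution $\psi^+$ vanishes on the lower row and has $\psi_{i+1,1}=u_i\psi_{i,1}\neq0$. The solution $\psi^-$ vanishes on the upper row and has $\psi_{i,0}=u_i\psi_{i+1,0}\neq0$. They give
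\begin{equation}\label{pm}
r(\lambda)=(c\lambda-1)\,w\,\psi^+_{0,1}\qquad\text{and}\qquad r(\lambda)=(t\lambda-1)\,\psi^-_{0,0}.
\end{equation}

\begin{proposition}\label{p:lax}
Let $c^2\neq1$ and
\[
\mu=\frac{1-c\lambda}{\lambda-c}.
\]
A regular $u$ solves $A_N$ if and only if, for every $\lambda\in\mathbb C\setminus\{0,t,c\}$, the system (\ref{mou}), (\ref{r}), (\ref{rs}) has $N+2$ linearly independent solutions on $\mathbb Z^2$.
\end{proposition}

\begin{proof}
Let $u$ solve $A_N$. Extend $\psi^+$ upwards. By $(*)$ and Lemma \ref{l:cube}, it satisfies (\ref{spec}) on row $1$, at $\lambda=t$, with both potentials $\hat v$ and $\cT v$. The coefficient of the potential is $t\psi_{m+1}-\psi_0=-P_{m+1,1}\psi_0\neq0$. Hence
\begin{equation}\label{bt}
\cT v=\hat v .
\end{equation}

Since $\lambda v\neq0$, equation (\ref{spec}) has $m+1=N+2$ independent solutions on row $0$. Equation (\ref{mou}) extends each to row $1$, uniquely up to a multiple of $\psi^+$. By (\ref{pm}), exactly one extension has $r(\lambda)=0$ at $i=0$. By (\ref{cube}) and (\ref{bt}), it satisfies (\ref{r}) for all $i$, and (\ref{spec}) on row $1$. We continue upwards in this way, and downwards using $\psi^-$. This gives $N+2$ independent solutions of (\ref{mou}) and (\ref{r}).

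We show that (\ref{rs}) follows on every block. Fix the values of $\psi$ on the bottom side, let $\lambda$ vary, and put $y=(\psi_{0,1},\dots,\psi_{0,m})$. By (\ref{mat}), the $m$ equations (\ref{r}) take the form
\[
(c\lambda-1)\big(\operatorname{diag}(w_{0,j})+Z\big)y=g_0+\lambda g_1,
\]
where $g_0$ and $g_1$ are linear in the bottom values. So the solution on the block is unique for $\lambda\neq t$, and $(1-c\lambda)\psi$ is a polynomial of degree at most one in $\lambda$. For $0\leq i<m$ it follows that
\[
(\lambda-c)\,\cS^ir^*(\mu)=l_0+\lambda l_1,
\]
where $l_0$ and $l_1$ are linear forms in the bottom values. We evaluate this at four points.
\begin{itemize}
\item At $\lambda=0$ we have $\mu=-t$. If $\psi_{0,0}=0$, then (\ref{r}) forces $\psi$ to vanish on the left side, and the transpose of $(*)$ gives $\cS^ir^*(-t)=0$. Hence $l_0=a\psi_{0,0}$ for some $a$.
\item At $\lambda=\infty$ we have $\mu=-c$. If $\psi_{m,0}=0$, then $\psi$ vanishes on the right side. The half-turn replaces $r^*(\mu)$ by a multiple of $r^*(1/\mu)$, so $\cS^ir^*(-c)=0$. Hence $l_1=b\psi_{m,0}$ for some $b$.
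\item The function $\psi=1$ solves all three equations at $\lambda=\mu=1$. Hence $a+b=0$.
\item The function $\psi_{i,j}=(-1)^{i+j}$ solves them at $\lambda=\mu=(-1)^N$. Hence $a-b=0$.
\end{itemize}
Thus $l_0=l_1=0$, which proves (\ref{rs}).

Conversely, suppose that there are $m+1$ independent solutions. They satisfy (\ref{spec}) on every row. A solution which vanishes on one row vanishes everywhere, by (\ref{pm}). Their restrictions to a block are therefore independent.

The solutions of (\ref{mou}) on the block form a space of dimension $2m+1$. On this space the $2m$ forms $\cT^jr(\lambda)$ and $(\lambda-c)\cS^ir^*(\mu)$ must then have rank at most $m$. They are polynomial in $\lambda$, so the bound also holds at $\lambda=t$, where $\mu=0$. The $m$ forms $\cS^ir^*(0)$ are independent and involve only the bottom side. Hence they span the forms $\cT^jr(t)$, and $(*)$ follows.
\end{proof}

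\subsection{Symmetries}

We use series $\sum_{l\leq d}g^{(l)}\cS^l$. They act faithfully on sequences which vanish far to the left. Let $\dagger$ be the anti-involution of finite operators which fixes functions and sends $\cS$ to $\cS^{-1}$, and put $\nabla=\cS-\cS^{-1}$. As in \cite{AP1}, every series $R$ has a unique decomposition
\[
R=R_++R_-,\qquad R_+=F\nabla,\quad F=F^\dagger\ \text{finite},\quad\operatorname{ord}R_-\leq0,
\]
obtained by removing the positive powers one at a time. The series of each of the two types form a Lie algebra. Let $h(R)$ be the coefficient of $\cS^0$ in $R_-$, and put
\[
W(f)=(\cS-f)^{-1}(1-f\cS).
\]

\begin{lemma}\label{l:flow}
Suppose that $R'W(f)=W(f)R$, and put $X=f\,\cS\big(h(R)-h(R')\big)$.
\begin{enumerate}
\item[(a)] If $(\cS-f)\psi'=(1-f\cS)\psi$, then $\psi+\eps R_+\psi$ and $\psi'+\eps R'_+\psi'$ satisfy the same equation with $f+\eps X$ in place of $f$, modulo $\eps^2$.
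\item[(b)] The variation of $W=W(f)$ along $X$ is $R'_+W-WR_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\chi=\psi'-\cS\psi$. The equation implies $\nabla\psi=-(1-f\cS)^\dagger\chi$ and $\nabla\psi'=-(\cS-f)^\dagger\chi$. With $R_+=F\nabla$ and $R'_+=F'\nabla$, we obtain
\begin{equation}\label{lin}
(\cS-f)R'_+\psi'-(1-f\cS)R_+\psi=\tilde X\chi,
\end{equation}
where
\[
\tilde X=(1-f\cS)F(1-f\cS)^\dagger-(\cS-f)F'(\cS-f)^\dagger .
\]
In operator form this reads
\[
\tilde X(W-\cS)=(\cS-f)(R'_+W-WR_+)=(\cS-f)(WR_--R'_-W).
\]
Thus $\tilde X$ has order at most zero. It is self-adjoint, so it is a function. Since $W=-f_{-1}+O(\cS^{-1})$, the coefficients of $\cS$ give $\tilde X=X$. Now (\ref{lin}) is statement (a). Statement (b) follows from $(\cS-f)\,\delta W=\delta f\,(W-\cS)$.
\end{proof}

Equation (\ref{mou}) has the form in (a) with $f=u$ and $\psi'=\cT\psi$. Equation (\ref{spec}) has this form with $f=-v$, for the pair $(\lambda\cS^m\psi,\psi)$. Put $L=W(-v)\cS^m$ and $\hat L=W(-\hat v)\cS^m$.

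\begin{proposition}\label{p:sym}
For every $N\geq1$ and $c\neq0$, the rational functions
\begin{equation}\label{Xk}
X_k=u\,\cS\big(h(L^k)-h(\hat L^k)\big),\qquad k=1,2,\dots,
\end{equation}
of the variables $u_{i,0}$ are linearly independent, pairwise commuting symmetries of $A_N$. Their transposes are such symmetries in the second direction.
\end{proposition}

\begin{proof}
In Steps 1--3 we work on one row of cells, with independent variables $u_i$.

\emph{Step 1: intertwining.} Let $\phi$ be a sequence on the lower row which vanishes far to the left. Put $\psi=W(-v)\phi$, and take $W(\cS^mu)\phi$ and $W(u)\psi$ as the values on the upper row. In Lemma \ref{l:cube} we then have $s=0$, and $r=0$ far to the left. By (\ref{cube}), $r=0$ everywhere and $\hat s=0$. Therefore
\[
\hat L\,W(u)=W(u)\,L,
\]
which is the Darboux transformation of \cite{AP2}. Lemma \ref{l:flow} now applies to $f=u$, $R=L^k$, $R'=\hat L^k$, and gives the flow $\partial_ku=X_k$. It also applies to $f=-v$, $R=\cS^mL^k\cS^{-m}$, $R'=L^k$, and gives the following variation of $v$:
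\[
Y_k[v]=v\,\cS(\cS^m-1)\,h(L^k).
\]
Thus $\psi\mapsto\psi+\eps(L^k)_+\psi$ takes solutions of (\ref{spec}) to solutions with the same $\lambda$ and potential $v+\eps Y_k[v]$. The same holds for $\hat v$.

\emph{Step 2: the Miura maps.} By (\ref{pm}) and (\ref{cube}), $\psi^+$ satisfies (\ref{spec}) on the upper row with $\lambda=t$ and potential $\hat v$, and it determines this potential. Its deformation is a solution of type $\psi^+$ for $u+\eps X_k$, and satisfies (\ref{spec}) with potential $\hat v+\eps Y_k[\hat v]$. Hence $\partial_k\hat v=Y_k[\hat v]$. Using $\psi^-$ and $\lambda=c$, we get $\partial_kv=Y_k[v]$ in the same way.

\emph{Step 3: commutativity and independence.} Put $\mathcal A_k=(L^k)_+$. Lemma \ref{l:flow}(b) gives $\partial_kL=[\mathcal A_k,L]$. As in \cite{AP1}, it follows that
\[
\partial_j\mathcal A_k-\partial_k\mathcal A_j+[\mathcal A_k,\mathcal A_j]=\big[(L^k)_-,(L^j)_-\big]_+=0,
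\]
and likewise for $\hat L$. Since $\partial_kW(u)=\hat{\mathcal A}_kW(u)-W(u)\mathcal A_k$, we obtain $[\partial_j,\partial_k]W(u)=0$. So the flows commute.

Expanding $(\cS+v)^{-1}$ gives
\begin{equation}\label{L}
L=\cS^{m-1}-\sum_{l\geq1}(-1)^l\,v_{-1}\cdots v_{-l}\,\cS^{m-l}\nabla .
\end{equation}
The coefficient of $\cS^{km-l}$ in $L^k$ is therefore a polynomial in the shifts of $v$ of degree exactly $k+l$, because all its monomials of that degree have the sign $(-1)^l$. The coefficients of $(L^k)_+$ are linear in the shifts of those with $l<km$. Hence $h(L^k)$ has degree $k(m+1)$, and $Y_k$ has degree $k(m+1)+1$. The shifts of $v$ are algebraically independent, since $v_i$ depends on $u_{i+m}$ and on no later variable. So the $Y_k$, and with them the $X_k$, are linearly independent.

\emph{Step 4: invariance of the system.} Let $c^2\neq1$, let $u$ be a regular solution, and put $\tilde u=u+\eps X_k$ with $\eps^2=0$. By (\ref{bt}), $\cT L=\hat L$. Each row of vertices thus carries a single operator $\mathcal A_k$.

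Let $\psi$ solve (\ref{mou}) on the strip $0\leq j\leq m$ and vanish for $j=0$. By $(*)$ and Lemma \ref{l:cube}, it satisfies (\ref{spec}) with $\lambda=t$ on all rows of the strip. Put $\tilde\psi=\psi+\eps\mathcal A_k\psi$. By Step 1, it solves (\ref{mou}) for $\tilde u$ and vanishes for $j=0$. By Steps 1 and 2, it satisfies $s=\hat s=0$ for $\tilde u$, at $\lambda=t$, in every row of cells. Since $1-\tilde u_0\tilde u_m$ is invertible, (\ref{cube}) gives $r(t)=0$.

As $\psi$ runs through a basis, the $\tilde\psi$ form a basis of the solutions for $\tilde u$ which vanish for $j=0$. So $\tilde u$ satisfies $(*)$ on every block. By Proposition \ref{p:mat} it solves all the equations of $A_N$.

\emph{Step 5: the values $c=\pm1$.} Each value of the generic solution is obtained from the dynamical variables by solving finitely many equations for a corner. By the proof of Proposition \ref{p:con}, the coefficients by which we divide are non-zero for every $t\neq0$. Hence $\partial_kE_i$, evaluated on the generic solution, is rational in $t$ and has no pole at $t=\pm1$. It vanishes for $t^2\neq1$, and so for all $t\neq0$.

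The second direction follows from Corollary \ref{c:prop}(b).
\end{proof}

\begin{example}
From (\ref{L}) we find $h(L)=(-1)^m(v_{-1}\cdots v_{-m-1}-v_{-2}\cdots v_{-m})$. Thus
\[
(-1)^mY_1=v^2(v_1\cdots v_m-v_{-1}\cdots v_{-m})-v(v_1\cdots v_{m-1}-v_{-1}\cdots v_{1-m}),
\]
which is the discrete Sawada--Kotera lattice. With $g=u_1\cdots u_{m-1}-c$ and $d=u_0\cdots u_m-c$, formula (\ref{Xk}) becomes
\[
X_1=u\,\frac{g_{-m}\cdots g_0}{d_{1-m}\cdots d_{-1}}\,(1-\cS^{-m})\Big(\frac1d-\frac1g\Big).
\]
This is the flow of order $N+1$ which \cite{X} associates with the outer equation $E_N=0$. \hfill$\Box$
\end{example}

\subsection{Solutions from the discrete BKP equation}

We recall Miwa's soliton solutions \cite{M}, with the lattice parameters inverted. Let
\[
\tau=\sum_{I\subset\{1,\dots,n\}}\ \prod_{k\in I}\theta_k\prod_{\substack{k,l\in I\\k<l}}\frac{(p_k-p_l)(p_k-q_l)(q_k-p_l)(q_k-q_l)}{(p_k+p_l)(p_k+q_l)(q_k+p_l)(q_k+q_l)} .
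\]
A \emph{step} with parameter $a$, denoted here by a superscript, multiplies each $\theta_k$ by
\[
\frac{(a+p_k)(a+q_k)}{(a-p_k)(a-q_k)}.
\]
The step $-a$ is its inverse. For all amplitudes $\theta_k$ and parameters $a,b,d$,
\begin{multline}\label{miwa}
(a+b)(a+d)(b-d)\,\tau^a\tau^{b,d}+(b+d)(b+a)(d-a)\,\tau^b\tau^{a,d}\\
+(d+a)(d+b)(a-b)\,\tau^d\tau^{a,b}+(a-b)(b-d)(d-a)\,\tau\,\tau^{a,b,d}=0 .
\end{multline}

\begin{proposition}\label{p:sol}
Let $c^2\neq1$. Let $a_*,a_0,\dots,a_{m-1},b_0,\dots,b_{m-1}$ be non-zero numbers with distinct squares, and extend $a_i$ and $b_j$ with period $m$. Suppose that the function
\[
\Lambda(z)=\frac{a_*+z}{a_*-z}\prod_{i=0}^{m-1}\frac{a_i+z}{a_i-z}
\]
satisfies $\Lambda(b_j)=c$ for all $j$ and $\Lambda(p_k)\Lambda(q_k)=1$ for all $k$. Define $\tau_{i,j}$ by $\tau_{0,0}=\tau$, $\tau_{i+1,j}=\tau_{i,j}^{a_i}$ and $\tau_{i,j+1}=\tau_{i,j}^{b_j}$. Assume that all steps are defined and invertible, and that all $\tau_{i,j}$ are finite and non-zero. Then
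\[
u_{i,j}=\frac{a_i+b_j}{a_i-b_j}\;\frac{\tau_{i+1,j}\,\tau_{i,j+1}}{\tau_{i,j}\,\tau_{i+1,j+1}}
\]
solves $A_N$.
\end{proposition}

To meet the conditions, choose the $a$'s and the $p_k$ generically. Take for the $b_j$ any $m$ of the $m+1$ roots of $\Lambda=c$, and for $q_k$ a root of $\Lambda=1/\Lambda(p_k)$ other than $-p_k$.

\begin{proof}
Let $\Psi(z)$ be $\tau^{-z}/\tau$, multiplied by $(a+z)/(a-z)$ for each step $a$ made from the lower left corner of a given block. We take this corner as the origin. Equation (\ref{miwa}) with $d=-z$ becomes
\[
\Psi^{a,b}-\Psi=\frac{a+b}{a-b}\,\frac{\tau^a\tau^b}{\tau\,\tau^{a,b}}\,(\Psi^b-\Psi^a).
\]
For $(a,b)=(a_i,b_j)$ this is (\ref{mou}).

Now take $(a,b)=(-a_*,b_j)$. Since $\Lambda(p_k)\Lambda(q_k)=1$, the step $-a_*$ acts on $\tau$ as $\cS^m$ and on $\Psi$ as $\Lambda(z)^{-1}\cS^m$. The coefficient on the right equals $\Lambda(b_j)^{-1}u_{0,j}\cdots u_{m-1,j}=w_{0,j}$, because the product telescopes. So $\Psi$ satisfies (\ref{r}) with $\lambda=1/\Lambda(z)$.

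On the block, $\Psi$ has at most simple poles at $b_0,\dots,b_{m-1}$. Its residue at $b_j$ vanishes on rows $0,\dots,j$ and is non-zero on row $j+1$. The $m$ residues thus form a basis of the solutions of (\ref{mou}) which vanish on the bottom side. Each satisfies $r(t)=0$, since $\Lambda(b_j)=c$. This is $(*)$, and Proposition \ref{p:mat} applies.
\end{proof}

\section{Conclusions \& Discussion}

The hierarchy $A_N$ exists in every order and is given by the tiling sums (\ref{P}), or equivalently by the Pfaffians (\ref{pf}). It is consistent and has infinitely many symmetries in both directions for every $c\neq0$. For $c^2\neq1$ and regular $u$ it is equivalent to the matrix identity (\ref{mat}), and to the compatibility of three scalar linear equations with a spectral parameter. Together with the soliton solutions, this connects the hierarchy with Lax pairs and with a reduction of an equation of KP type, as asked in \cite{X}.

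Several questions remain. We have not shown that $A_N$ is the only consistent completion of its two outer equations, or that the flows (\ref{Xk}) and their transposes span all its symmetries. At $c^2=1$ the relation between $\lambda$ and $\mu$ degenerates, and $A_1$ becomes a discrete Liouville equation \cite{A}. It would be interesting to know whether every $A_N$ is linearisable at these values. Finally, the spectral problems of \cite{AP1} depend on two coprime integers, one of which equals $1$ here. The other cases may lead to consistent systems on different stencils.

\end{document}
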